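\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Kn}{K_{\mathrm{num}}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\newcommand{\ph}[1]{e^{\pi\sqrt{-1}\,#1}}
\newcommand{\mph}[1]{e^{-\pi\sqrt{-1}\,#1}}
\newcommand{\mss}{\mu\text{-}ss}
\newcommand{\ms}{\mu\text{-}s}

\numberwithin{equation}{section}
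\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Perverse coherent sheaves on blow-ups of any dimension]
{Bridgeland wall crossing for perverse coherent sheaves on blow-ups of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli spaces of stable sheaves on a smooth projective variety and on its blow-up along a smooth center are joined by finitely many moduli spaces of perverse coherent sheaves, and this chain is a wall crossing of Bridgeland stability conditions. We prove this for coprime rank and degree, in every dimension and codimension. The moduli of perverse coherent sheaves are identified with Bridgeland moduli for every class of positive rank.
\end{abstract}

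\maketitle

\section{Introduction}

Let $Y$ be a smooth complex projective variety of dimension $d\geq2$ with an ample divisor $H$. Let $\pi:X\to Y$ be the blow-up along a smooth connected subvariety $W$ of codimension $c\geq2$, and $D$ the exceptional divisor. When $Y$ is a surface, Nakajima and Yoshioka \cite{NY} joined the moduli of stable sheaves on $Y$ and on $X$ through moduli of perverse coherent sheaves \cite{Br1}. Building on the stability conditions of Arcara--Bertram \cite{AB} and Toda \cite{To}, Yoshioka \cite{Yo} proved that the intermediate spaces are moduli of Bridgeland semi-stable objects. For coprime rank and degree, he also proved that one passes from each of them to the next by a wall crossing in $\Stab(X)$.

Similar stability conditions were later constructed for other contractions of surfaces by Tramel--Xia \cite{TX}, Chou \cite{Cho} and Vilches \cite{Vi}. In higher dimension, Koseki \cite{Ko} extended the diagrams of \cite{NY} to the case $c=2$, in terms of perverse coherent sheaves alone. Stability conditions on all smooth projective varieties were constructed by Li \cite{Li2} (see also \cite{LLL}, \cite{CF}, \cite{Che}), and Xu \cite{Xu} compared their limits with Gieseker stability of ordinary sheaves.

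In this paper we extend Yoshioka's theorem to all $d$ and $c$. We set $\cO_X(1):=\cO_X(-D)$, $\Phi_n(E):=\mathbf{R}\pi_*(E(n))$ and
\[
\fC_l:=\{E\in\bD(X)\mid \Phi_n(E)\in\Coh(Y)\text{ for } l\leq n<l+c\}.
\]
For $c=2$, $\fC_{-1}$ is Bridgeland's category ${}^{-1}\mathrm{Per}(X/Y)$ and the other $\fC_l$ are its twists. Let $\cM_H^l(v)^{\mss}$ and $\cM_H^l(v)^{\ms}$ be the moduli of $\mu$-semi-stable and $\mu$-stable objects of $\fC_l$ of class $v$. For a local projective generator $G$ of $\fC_l$, let $\cM_H^G(v)$ be the moduli of $G$-twisted semi-stable objects (subsection \ref{ss:perverse}). Let $\cM_\sigma(v)$ be the moduli of $\sigma$-semi-stable objects of class $v$ and phase in $(0,1]$. A superscript $s$ denotes the stable locus. Equalities and inclusions between these moduli refer to their $\C$-points.

\begin{thm}\label{thm:main}
Let $v\in\Kn(X)$ have positive rank. Take integers $l_0\leq l_1$, and a local projective generator $G^l$ of $\fC_l$ for each $l_0\leq l\leq l_1$. Then there is a path in $\Stab(X)$, composed of arcs $I_{l_0},J_{l_0+1},I_{l_0+1},\dots,J_{l_1},I_{l_1}$ in this order, with the following properties.
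\begin{enumerate}
\item $I_l$ contains a point $\sigma$ with $\cM_\sigma(v)=\cM_H^{G^l}(v)$ and $\cM_\sigma(v)^s=\cM_H^{G^l}(v)^s$.
\item For all $\sigma\in I_l$, we have
$\cM_H^l(v)^{\ms}\subset\cM_\sigma(v)^s\subset\cM_\sigma(v)\subset\cM_H^l(v)^{\mss}$.
\item For all $\sigma\in J_l$ and $E\in\cM_\sigma(v)$, $\Phi_l(E)$ is a Gieseker semi-stable sheaf on $Y$. Moreover
$\cM_H^{l-1}(v)^{\ms}\cap\cM_H^l(v)^{\ms}\subset\cM_\sigma(v)^s$.
\end{enumerate}
\end{thm}

The second theorem identifies the two ends of the chain. Here $\cM_\omega$ denotes the moduli of Gieseker semi-stable sheaves for an ample class $\omega$.

\begin{thm}\label{thm:ends}
Let $v\in\Kn(X)$ have positive rank.
\begin{enumerate}
\item If $v=\pi^*v'$, then $\mathbf{L}\pi^*$ identifies $\cM_H(v')$ with $\cM_H^G(v)$, where $G=\bigoplus_{n=0}^{c-1}\cO_X(n)$ is the standard generator of $\fC_{1-c}$.
\item For $l\gg0$, $\cM_H^l(v)^{\mss}$ is the moduli of torsion free sheaves on $X$ of class $v$ which are $\mu$-semi-stable with respect to $\pi^*H$.
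\item If $\rk v$ and $(c_1(v)\cdot\pi^*H^{d-1})$ are coprime, then the moduli in {\rm(2)} is $\cM_{\pi^*H-qD}(v)$ for all sufficiently small rational $q>0$.
\end{enumerate}
\end{thm}

\begin{cor}
Assume that $v=\pi^*v'$, $\rk v>0$, and that the rank and the degree are coprime. Then there is a path in $\Stab(X)$ along which $\cM_\sigma(v)$ starts as $\cM_H(v')$ and ends as $\cM_{\pi^*H-qD}(v)$. It equals $\cM_H^l(v)^{\ms}$ on the whole of $I_l$. The change along $J_l$ takes place over the moduli of stable sheaves on $Y$, and does not affect the objects common to both sides.
\end{cor}

For $d=2$, \cite{Yo} also gives the equations of the walls. We do not locate the individual walls inside $J_l$ in general.

The proof in \cite{Yo} depends on a single tilt of the perverse heart and on the circular shape of the walls. Neither is available for $d\geq3$, so we work with inequalities between slicings. This use of the order on slicings and of pencils of central charges comes from Li \cite{Li1}, \cite{Li2}.

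The paper is arranged as follows. Section \ref{s:back} contains the general tools. In section \ref{s:perverse} we prove Theorem \ref{thm:ends} by a relative version of Gotzmann's persistence theorem, modeled on Green's method \cite{Gr1}, \cite{Gr2}. In section \ref{s:chamber} we deform Li's stability conditions on $Y$ until semi-stable objects of bounded class are forced to be sheaves. In section \ref{s:blowup} we construct stability conditions on $X$ by giving small masses to the objects supported on $D$. This starts from the gluing of \cite{CP}, \cite{HJR}, and is close in spirit to \cite{BPPW}. Theorem \ref{thm:main} is proved in section \ref{s:wall}.

\section{Background materials}\label{s:back}

\subsection{Notation}
$\bD(X)$ is the bounded derived category of coherent sheaves, and $\otimes$ is derived. We fix a very ample power $L$ of $\cO_Y(H)$, denote $\pi^*L$ also by $L$, and write $L^nE$ for $E\otimes L^{\otimes n}$. For a class $u$, we set $P_u(t):=\chi(L^tu)$ and $\mu(u):=(c_1(u)\cdot L^{d-1})/((L^d)\rk u)$. An object is \emph{built from} some objects if it lies in their extension closure.

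A stability condition $\sigma=(Z,\cP)$ is always numerical, with the support property $\|E\|\leq C|Z(E)|$ for semi-stable $E$ and a norm on the whole of $\Kn\otimes\R$. The extreme phases are $\phi^\pm(E)$, and the mass is $m(E)$. The mass is subadditive in triangles \cite[Prop.~3.3]{Ik}. The functions $\phi^\pm(E)$ and $\log m(E)$ are continuous in $\sigma$, uniformly in $E$ \cite[Prop.~8.1]{Br2}. Stability of an object is an open condition and semi-stability is a closed one \cite[sect.~9]{Br3}.

The map $\sigma\mapsto Z$ is a local homeomorphism. Hence a lift of a path of central charges is unique, and varies continuously with the path and the starting point as long as it exists. We use the deformation theorem (\cite[Prop.~A.5]{BMS}, \cite[Thm.~1.2]{Ba}) in the following form: \emph{the set of $Z+U$ with $\sup|U(E)/Z(E)|<1$, where $E$ runs over $\sigma$-semi-stable objects, lifts to a neighborhood of $\sigma$.} Indeed, for small $\eta>0$ the quadratic form $|Z|^2-|U|^2-\eta\|\cdot\|^2$ is non-negative on semi-stable objects and negative definite on $\ker(Z+tU)$ for $0\leq t\leq1$.

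\subsection{Comparison of slicings}
By a \emph{pre-slicing} $\cQ$ we mean a decreasing family $\cQ(>\phi)$, $\phi\in\R$, of aisles of bounded $t$-structures with $\cQ(>\phi+1)=\cQ(>\phi)[1]$. We write $\cQ(\leq\phi)$ for the right orthogonal, and $\cQ(\phi',\phi]:=\cQ(>\phi')\cap\cQ(\leq\phi)$. A stability condition defines a pre-slicing, which we denote by the same letter.

We write $\cQ\leq\cQ'$ if $\cQ(>\phi)\subset\cQ'(>\phi)$ for all $\phi$, so that phases are larger for $\cQ'$. We define $\cQ+a$ by adding $a$ to all phases, and $d(\cQ,\cQ')\leq\eta$ means $\cQ-\eta\leq\cQ'\leq\cQ+\eta$. Continuity of pre-slicings refers to this distance. For a line bundle $B$, we set $\cQ^B(>\phi):=\{E\mid E\otimes B\in\cQ(>\phi)\}$. The stability conditions $\sigma+a$ and $\sigma^B$ have central charges $\ph{a}Z$ and $Z(\,\cdot\otimes B)$.

\begin{defn}
Let $0\leq b-a<1$. A homomorphism $Z$ has \emph{type $[a,b]$ on $\cQ$} if, for some $\eta>0$, every non-zero $B\in\cQ(\psi',\psi]$ with $\psi-\psi'\leq\eta$ satisfies $Z(B)\in\R_{>0}\ph{\theta}$ with $\theta\in(\psi'+a,\psi+b]$.
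\end{defn}

For a slicing, this means that a semi-stable object of phase $\psi$ has non-zero $Z$ of phase in $[\psi+a,\psi+b]$. The next lemma is a variant of \cite[Lem.~6.4]{Br2}.

\begin{lem}\label{lem:compare}
\begin{enumerate}
\item Let $\sigma=(Z,\cP)$ be a stability condition such that $Z$ has type $[a,b]$ on $\cQ$. If $\cQ+b-1\leq\sigma\leq\cQ+a+1$, then $\cQ+a\leq\sigma\leq\cQ+b$.
\item Let $\sigma_s$ and $\cQ_s$ be continuous paths such that the central charge of $\sigma_s$ has type $[a,b]$ on $\cQ_s$. If $\cQ_s+a\leq\sigma_s\leq\cQ_s+b$ holds for one $s$, then it holds for all $s$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume $b=0$. Then $d(\sigma,\cQ)\leq1$. Take $\eta<1+a$ as in the definition. Let $E\in\cP(>\phi)$, and suppose that $E\in\cQ(>\psi-\eta)$ with $\psi\leq\phi$, as is the case for $\psi\ll0$. There is a triangle $A\to E\to B$ with $A\in\cQ(>\psi)$ and $B\in\cQ(\psi-\eta,\psi]$. Since $E$ and $A[1]$ lie in $\cP(>\psi)$, we have $B\in\cP(\psi,\psi+1]$. If $B\neq0$, the type of $Z$ gives $Z(B)$ a phase in $(\psi-1,\psi]$, which is impossible. So $E\in\cQ(>\psi)$, and by repetition $E\in\cQ(>\phi)$. For the other inequality, assume $a=0$ and remove in the same way thin pieces from the top of an object of $\cP(\leq\phi)$.

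(2) The inequality is a closed condition on $s$, and it is open by (1).
\end{proof}

In particular, two stability conditions with the same central charge and distance at most $1$ coincide.

\begin{lem}\label{lem:segment}
Let $\sigma=(Z,\cP)$ be a stability condition and $0\leq b<1$.
\begin{enumerate}
\item If $Z'$ has type $[0,b]$ on $\sigma$ and $|Z'/Z|$ has a positive lower bound on semi-stable objects, then the segment $Z_s=(1-s)Z+sZ'$ lifts to a path $\sigma_s$ starting at $\sigma$.
\item If $\tau$ is a stability condition with $\sigma\leq\tau\leq\sigma+b$, then {\rm(1)} applies to its central charge, and $\sigma\leq\sigma_s\leq\tau=\sigma_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The ratios $Z'(E)/Z(E)$ lie in a compact convex set disjoint from $\R_{\leq0}$. Hence they lie in a closed disc with the same property, say of center $z$ and radius $r$. We have $Z_s=(1-s+sz)Z+s(Z'-zZ)$ and $|1-s+sz|>sr$. So the deformation theorem applies, up to the action of $\C$.

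(2) The lower bound follows from the support property of $\tau$. Now $Z_s$ has type $[0,b]$ on $\sigma$ and type $[-b,0]$ on $\tau$, so Lemma \ref{lem:compare} gives the rest.
\end{proof}

\subsection{Standard stability conditions}
Put $N:=h^0(L)$. The Koszul complex shows that
\begin{equation}\label{eq:koszul}
\mathrm{Cone}(\cO_Y^{\oplus N}\to L)\text{ is built from the objects }L^{-i}[i],\ i\geq1.
\end{equation}
Therefore $\sigma^L\leq\sigma+1$ implies $\sigma\leq\sigma^L$.

\begin{defn}
Let $M\geq d$. We call $\sigma=(Z,\cP)\in\Stab(Y)$ \emph{$M$-standard} if
\begin{enumerate}
\item[(a)] $Z(u)$ depends only on $P_u$, and $\im Z(\cO_C)>0$ for curves $C\subset Y$,
\item[(b)] all $\cO_y$, $y\in Y$, are semi-stable of phase $1$, and
\item[(c)] $\sigma\leq\sigma^L$ and $\sigma^{L^M}\leq\sigma+1-\delta$ for some $\delta>0$.
\end{enumerate}
\end{defn}

This definition and the next lemma make sense for any smooth projective variety with a very ample line bundle.

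\begin{lem}\label{lem:standard}
Let $\sigma$ be $M$-standard.
\begin{enumerate}
\item $\cP(>0)\subset\bD^{\leq0}(Y)$ and $\Coh(Y)\subset\cP(\leq1)$. An object of $\cP(\psi)$ with finite support is a sheaf shifted by $\psi-1$.
\item For $V\in\Coh(Y)$ there are $k$ and $M_0$, depending only on $V$, such that $L^kV\otimes\cP(>\phi)\subset\cP(>\phi)$ if $M\geq M_0$. If $V$ is globally generated, one can take $k=0$.
\item For $V\in\bD(Y)$ there is $C$ such that $m(E\otimes V)\leq Cm(E)$ and $\phi^+(E\otimes V)\leq\phi^+(E)+C$ for all $E$.
\item Let $i:Y'\to Y$ be a smooth subvariety. If $M$ is large in terms of $Y'$, then $Z\circ i_*$ and $\{E\mid i_*E\in\cP(\phi)\}$ define an $M$-standard stability condition $\sigma_{Y'}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from (b), by considering morphisms to shifts of $\cO_y$.

(2) Take a resolution of $V$ whose $i$-th term is a sum of copies of $L^{-n_i}$, with $n_i$ increasing. Since $\Ext^{d+1}$ vanishes on sheaves, $V$ is a direct summand of the part with $i\leq d$. By (c), we can take $k=n_0$ and $M_0=n_d-n_0$.

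(3) If $E$ is semi-stable, the phases of $L^{\pm1}E$ lie in an interval of length $1-\delta$. Hence $m(L^{\pm1}E)\leq C|Z(L^{\pm1}E)|\leq C'm(E)$. This proves the claim for $V=L^{\pm1}$. Every $V$ is a direct summand of an object built from shifts of powers of $L$.

(4) By (2), $\cO_{Y'}\otimes\cP(\phi)\subset\cP(\geq\phi)$. This is the condition under which \cite[Cor.~2.2.2]{Po} gives the induced slicing. The inequality $m(L^{\pm1}E)\leq Cm(E)$ is inherited, so (3) holds on $Y'$. Then $|\chi(E\otimes V)|\leq Cm(E\otimes V)\leq C'm(E)$ for each $V\in\bD(Y')$. This is the support property (cf.\ \cite{Che}).
\end{proof}

On a projective space with hyperplane class $h$, there are stability conditions $\sigma_a$ with central charge $-\int e^{-\sqrt{-1}ah}\ch$ for which points have phase $1$, and $d(\sigma_a,\sigma_a^{\cO(1)})\to0$ as $a\to\infty$ (\cite{Li2}, \cite[Thm.~5.6]{LLL}, \cite[Thm.~2.4]{CF}; see also \cite[Prop.~4.3]{Che}). By Lemma \ref{lem:standard} (4), \emph{$Y$ has an $M$-standard stability condition for every $M\geq d$.}

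\section{Perverse coherent sheaves on a blow-up}\label{s:perverse}

\subsection{Local projective generators}\label{ss:perverse}
Locally over $Y$, $\cO_X(1)$ is generated by $c$ sections. They give an exact Koszul complex
\begin{equation}\label{eq:relkoszul}
0\to\cO_X\to\cO_X(1)^{\oplus c}\to\cdots\to\cO_X(c)\to0.
\end{equation}
Also $R^i\pi_*\cO_X(n)=0$ for $i>0$ and $n>-c$. Thus $G_l^{\mathrm{st}}:=\bigoplus_{l\leq n<l+c}\cO_X(-n)$ is a relative tilting bundle. The functor $\bigoplus_{l\leq n<l+c}\Phi_n$ identifies $\bD(X)$ with the bounded derived category of coherent modules over $\pi_*\mathcal{E}nd(G_l^{\mathrm{st}})$, and $\fC_l$ with the category of such modules (\cite[sect.~3]{VdB}, \cite[Lem.~3.3]{TU}). In particular $\fC_l\subset\bD^{\leq0}(X)$.

A vector bundle $G\neq0$ on $X$ is a \emph{local projective object} of $\fC_l$ if, locally over $Y$, it is a direct summand of a sum of copies of $G_l^{\mathrm{st}}$. It is a \emph{local projective generator} if the same also holds with $G$ and $G_l^{\mathrm{st}}$ exchanged. We set $\Phi_G(E):=\mathbf{R}\pi_*(G^\vee\otimes E)$, which is exact on $\fC_l$. For a generator $G$, the objects $L^nG$ generate $\bD(X)$ as a thick subcategory.

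An object $E\in\fC_l$ is \emph{torsion free} if the sheaves $\Phi_n(E)$, $l\leq n<l+c$, are torsion free. For a generator $G$, such an $E$ is \emph{$G$-twisted semi-stable} if
\[
\chi(G,L^tE')/\rk E'\leq\chi(G,L^tE)/\rk E\qquad(t\gg0)
\]
for all non-zero proper subobjects $E'$, and \emph{stable} if the inequalities are strict. Using $\mu$ and subobjects with $0<\rk E'<\rk E$, we define $\mu$-(semi-)stability in the same way.

Subsheaves on $Y\setminus W$ extend to submodules. So a torsion free $E$ is $\mu$-(semi-)stable if and only if its restriction to $X\setminus D=Y\setminus W$ is. If $E$ is $\mu$-semi-stable and $G$ is local projective, then an embedding of $\pi_*G^\vee$ in a sum of line bundles bounds $\mu_{\max}(\Phi_G(E))$. By \cite[Thm.~3.3.7]{HL}, the sheaves $\Phi_G(E)$ for $E\in\cM_H^l(v)^{\mss}$ form a bounded family. Taking $G=G_l^{\mathrm{st}}$, we see that the complexes $E$ form a bounded family as well.

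\begin{proof}[Proof of Theorem \ref{thm:ends} (1)]
We have $\mathbf{R}\pi_*\cO_X(n)=\cO_Y$ for $-c<n\leq0$. Hence $\mathbf{L}\pi^*$ is an exact functor $\Coh(Y)\to\fC_{1-c}$ which preserves torsion freeness. Let $E\in\fC_{1-c}$ be torsion free. The maps $\Phi_0(E)\to\Phi_{-1}(E)\to\cdots\to\Phi_{1-c}(E)$ are injective. If $E$ has class $\pi^*v'$, all terms have the same Hilbert polynomial, so the maps are bijective. Then $\mathbf{L}\pi^*F\to E$, where $F=\Phi_0(E)$, is an isomorphism.

For a subobject $E'\subset E$, put $F'=\Phi_{1-c}(E')\subset F$. Then $\chi(G,L^tE')\leq cP_{F'}(t)$ for $t\gg0$, with equality exactly when $E'=\mathbf{L}\pi^*F'$. So the two semi-stabilities agree.
\end{proof}

\subsection{A persistence lemma}\label{ss:persist}
We fix $v$ of rank $r>0$, a vector bundle $\cE$ of rank $r$ on $X$, and a very ample line bundle $A=L^R(1)$. Put $V:=H^0(X,A)$. Let $X'\subset X$ be a smooth complete intersection of $m\geq0$ members of $|A|$ with no component in $D$.

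A \emph{lattice of degree $j$ on $X'$} is a coherent $\cO_Y$-submodule $F$ of the direct image of the sheaf of rational sections of $\cE\otimes A^j|_{X'}$, which has full rank at the generic points of $\pi(X')$. Its \emph{excess} is the polynomial
\[
e(F):=P_F-P_{v\cdot(1-A^{-1})^mA^j},
\]
of degree less than $\dim X'$. If $\deg e(F)\leq k$, we denote by $e_k(F)\in\mathbb{Z}$ the coefficient of $t^k/k!$.

Assume $\dim X'>0$. Let $h\in V$ be general for the lattices under consideration, and $X'':=X'\cap\{h=0\}$. Restricting the sections of $F$ to $X''$, we get a lattice $\overline F$ of degree $j$ on $X''$. Let $F^{(i)}$ be the sheaf of rational sections $x$ which are regular at the generic points of $X''$ and satisfy $h^ix\in F$. It is a lattice of degree $j-i$, and we have exact sequences
\begin{equation}\label{eq:lattice}
0\to F^{(i+1)}\overset{h}{\to}F^{(i)}\to\overline{F^{(i)}}\to0,
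\qquad e(F^{(i)})=e(F^{(i+1)})+e(\overline{F^{(i)}}).
\end{equation}
For $i$ in any given finite range, we also have
\begin{equation}\label{eq:diff}
V\cdot\overline{F^{(i+1)}}\subset\overline{F^{(i)}}.
\end{equation}
This follows from a differentiation argument which is familiar from the study of general hyperplane sections (cf.\ \cite{Gr2}). By generic flatness we may work over $\C(V)$ with the generic member $h=\sum t_\nu h_\nu$. The derivation $\partial/\partial t_\nu$ preserves $F\otimes\C(V)$, and preserves regularity at the generic points of $X''$. If $x\in F^{(i+1)}$, differentiating $h^{i+1}x$ gives $(i+1)h_\nu x+h\,\partial x/\partial t_\nu\in F^{(i)}$. This proves \eqref{eq:diff}.

A \emph{pair of degree $j$} consists of lattices $F,F'$ on $X'$, of degrees $j,j+1$, with $VF\subset F'$. We put $F_-:=\{x\mid Vx\subset F\}$, so that $(F_-,F)$ is a pair of degree $j-1$. ``Outside dimension $k$'' means outside a closed subset of $Y$ of dimension at most $k$. For $k\geq-1$, we have:
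\begin{enumerate}
\item[$(*)$] If the excesses of $F,F',\overline F,\overline{F'}$ have degree at most $k$, then $F=F'^{(1)}$ and $F_-=F^{(1)}$ outside dimension $k$, and $\deg e(F_-)\leq k$.
\end{enumerate}
Indeed $F\subset F'^{(1)}$, and the quotient has dimension at most $k$ by \eqref{eq:lattice}. The rest follows from $F_-\subset F^{(1)}$ and $VF^{(1)}\subset F'^{(1)}$.

We call a pair a \emph{$k$-pair} if both excesses have degree at most $k$ and, outside dimension $k$, both lattices consist of regular sections on $X'$.

\begin{lem}\label{lem:persist}
For $0\leq k<d$ there is an integer $j_k$, depending only on $v$ and $\cE$, such that every $k$-pair $(F,F')$ of degree $j\geq j_k$ with $\dim X'>0$ has the following properties.
\begin{enumerate}
\item $(\overline F,\overline{F'})$ is a $k$-pair.
\item If $e_k(F)\geq0$, then $0\leq e_k(\overline F)\leq e_k(\overline{F'})\leq e_k(F')-e_k(F)$.
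\end{enumerate}
\end{lem}

\begin{proof}
We use descending induction on $k$. (1) is automatic for $k=d-1$. For smaller $k$ it follows from (1) and (2) for $k+1$, because a $k$-pair is a $(k+1)$-pair with $e_{k+1}=0$.

The last inequality of (2) follows from \eqref{eq:lattice} and $F\subset F'^{(1)}$. We prove the other two by induction on $\dim X'$. If $\dim X'\leq k+1$, then $e_k(\overline F)=e_k(\overline{F'})=0$. Assume $\dim X'\geq k+2$. Choose $n$ larger than the thresholds for (1), and for (2) in smaller dimension. On $X''$, a $k$-pair of degree at least $n$ whose first member has $e_k\geq0$ has non-decreasing $e_k$. So it is enough to show $e_k(\overline F)\geq0$.

By (1) and $(*)$, $(F_-,F)$ is again a $k$-pair. Repeating this, we see that $\deg e(F^{(i)})\leq k$ for $i\leq j-n+1$. By \eqref{eq:diff}, $(\overline{F^{(i+1)}},\overline{F^{(i)}})$ is then a $k$-pair for $i<j-n$. Suppose that $e_k(\overline F)<0$. The induction hypothesis gives $e_k(\overline{F^{(i)}})<0$ for all $i\leq j-n$. By \eqref{eq:lattice}, the lattice $S:=F^{(j-n)}$ of degree $n$ has $e_k(S)\geq j-n$. It remains to bound $e_k(S)$ from above independently of $j$.

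Outside codimension $2$ in its support, $S$ is contained in the pure sheaf $\pi_*(\cE\otimes A^n|_{X'})$. So $S$ is contained in the reflexive hull $S'$ of this sheaf \cite[sect.~1.1]{HL}, and the sheaves $S'$ form a bounded family. Restrict $S\subset S'$ to $k$ general members of $|L|$, obtaining $S_k\subset S_k'$. A further hyperplane section of $S_k$ has a fixed Hilbert polynomial, and is a subsheaf of a member of a bounded family. Hence it has bounded regularity, and $H^i(L^tS_k)=0$ for $i\geq2$ and a fixed $t$. Then $\chi(L^tS_k)\leq h^0(L^tS_k')$, and the left hand side is $e_k(S)$ plus a constant.
\end{proof}

\subsection{The moduli spaces for large $l$}

\begin{proof}[Proof of Theorem \ref{thm:ends} (2)]
Let $E\in\cM_H^l(v)^{\mss}$ with $l\gg0$. All constants below are independent of $E$ and $l$.

\emph{Step 1.} The reflexive sheaf $\Phi_l(E)^{\vee\vee}$ is $\mu$-semi-stable, with fixed rank and degree. The third coefficient of its Hilbert polynomial is at least that of $\Phi_0(v)$. For $c\geq3$ this is clear, since $\dim W\leq d-3$. For $c=2$, \eqref{eq:relkoszul} shows inductively that $\Phi_0(E)$ has no negative cohomology and that its $H^0$ is torsion free. Its only other cohomology is $H^1$, and the claim follows. By \cite[Thm.~4.4]{La}, reflexive sheaves with these properties form a bounded family. So $\Phi_l(E)\subset(L^b)^{\oplus r}$ for a constant $b$.

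Take $\cE=\pi^*(L^b)^{\oplus r}$. Then $F_j:=\mathbf{R}\pi_*(E\otimes A^j)$, $l\leq j<l+c$, are lattices on $X$ of excess $0$, and their sections are regular outside $D$. For $j<l$, we put $F_j:=(F_{j+1})_-$.

\emph{Step 2.} Assume that $(F_j,F_{j+1})$ is a $k$-pair for $l\leq j\leq l+c-2$. By Lemma \ref{lem:persist} and $(*)$ for $k-1$, the pairs $(F_j,F_{j+1})$ with $j_k\leq j\leq l+c-2$ are $k$-pairs with $e_k=0$. So are their successive restrictions to general $h_1,\dots,h_c\in V$. Write $F_{j,m}$ for the $m$-th restriction of $F_j$, and fix a point $\xi\in W$ of dimension $k$. By $(*)$ for $k-1$,
\[
0\to F_{j,m}\overset{h_{m+1}}{\longrightarrow}F_{j+1,m}\to F_{j+1,m+1}\to0
\]
is exact at $\xi$. We may assume that the $h_m$ have no common zero over $\xi$, so that $F_{j,c}=0$ at $\xi$. Therefore the Koszul complexes
\begin{equation}\label{eq:exact}
0\to F_j\to F_{j+1}^{\oplus c}\to\cdots\to F_{j+c}\to0\qquad(j_k\leq j<l)
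\end{equation}
are exact at $\xi$.

\emph{Step 3.} The assumption of Step 2 holds for $k=\dim W$. Put $n:=j_k+c$. By \eqref{eq:exact}, $F_j=V^{j-n}F_n$ at the generic point of $W$ for $j\geq n$. Since $F_n\subset(L^{b+Rn})^{\oplus r}$, the sections of these $F_j$ have poles of order at most $n$ along $D$. We now replace $\cE$ by $\cE(nD)$. Then the assumption of Step 2 holds for $k=0$, so \eqref{eq:exact} is exact at every closed point of $W$ for $j\geq j_0$.

Suppose that $\mathbf{R}\pi_*(E\otimes A^i)=F_i$ for $j<i\leq j+c$. By \eqref{eq:relkoszul}, the cohomology of $\mathbf{R}\pi_*(E\otimes A^j)$ is locally that of $F_{j+1}^{\oplus c}\to\cdots\to F_{j+c}$. By descending induction, $\mathbf{R}\pi_*(E\otimes A^j)=F_j$ for $j\geq j_0$. Thus
\begin{equation}\label{eq:nested}
\cM_H^l(v)^{\mss}\subset\cM_H^{l'}(v)^{\mss}\qquad(l\geq l'\geq j_0).
\end{equation}

\emph{Step 4.} The family $\cM_H^{j_0}(v)^{\mss}$ is bounded. So there is $l(v)\geq j_0$ with the following property. If $S$ is a cohomology sheaf of one of its members, or the torsion subsheaf of such a sheaf, then $S(l)$ is $\pi$-acyclic and $\pi$-generated for $l\geq l(v)$. For these $l$, \eqref{eq:nested} shows that every object of $\cM_H^l(v)^{\mss}$ is a torsion free sheaf. Conversely, a $\mu$-semi-stable torsion free sheaf belongs to $\cM_H^l(v)^{\mss}$ for all large $l$, and hence for all $l\geq j_0$ by \eqref{eq:nested}.
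\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ends} (3)]
We write $H$ for $\pi^*H$, and put $\omega=H-qD$. This class is proportional to $H+q'A$, where $q'>0$ tends to $0$ with $q$. A sheaf $E$ as in (2) is $\mu$-stable for $H$, and belongs to a bounded family. So the slopes of its subsheaves with respect to $H^{d-1-i}A^i$ are uniformly bounded above. Hence $E$ is $\mu$-stable for $\omega$ when $q$ is small.

Conversely, let $E$ be $\mu$-semi-stable for $\omega$. Let $s_i$ be the value of $\mu_{\max}(E)-\mu(E)$ for the curve class $H^{d-1-i}\omega^i$, so that $s_{d-1}=0$. Fix $i<d-1$, and put $\Omega=H^{d-2-i}\omega^i$. By the Hodge index theorem,
\[
|\xi|^2:=2(\xi H\Omega)^2/(H^2\Omega)-(\xi^2\Omega)
\]
defines a semi-norm on divisor classes, and $|(\xi\xi'\Omega)|\leq|\xi||\xi'|$. Let $E_1,E_2,\dots$ be the Harder--Narasimhan factors of $E$ for $H\Omega$, and put $\xi_n=c_1(E_n)/\rk E_n-c_1(E)/r$. The Bogomolov inequality for nef polarizations \cite[Thm.~3.2]{La}, applied to the $E_n$, gives $-\sum_n\rk E_n(\xi_n^2\Omega)\leq C$. So $|\xi_1|\leq C(1+s_i)$, and
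\[
s_{i+1}\geq(\xi_1\omega\Omega)\geq s_i-Cq(1+s_i),
\]
with constants independent of $E$ and $q$. It follows that $s_0=O(q)$. Since $s_0$ has bounded denominator, $s_0=0$ for small $q$.
\end{proof}

\section{Construction of Gieseker chambers}\label{s:chamber}

In this section $\sigma=(Z,\cP)$ is an $M$-standard stability condition on $Y$, and $T:=L^M$.

\subsection{A deformation of standard stability conditions}
Let $\Sigma\subset\Kn(Y)\otimes\R$ be the closure of the set of classes $[E]/|Z(E)|$ of semi-stable objects. It is compact by the support property.

\begin{lem}\label{lem:nondeg}
If $u\in\Sigma$ and one of $Z(T^{\pm1}u)/Z(u)$ is real, then $P_u$ is constant.
\end{lem}

\begin{proof}
We treat $T$; the case of $T^{-1}$ is symmetric. Let $u=\lim[E_n]/|Z(E_n)|$ with $E_n\in\cP(\phi_n)$, and fix a small $\eta>0$. The $\sigma^T$-phases of $E_n$ lie in $[\phi_n,\phi_n+1-\delta]$. Take the triangle $E_n'\to E_n\to E_n''$ in which $E_n'$ is the part of $\sigma^T$-phase greater than $\phi_n+\eta$. Since $\im(Z(TE_n)/Z(E_n))\to0$, the $\sigma^T$-mass of $E_n'$ is $o(|Z(E_n)|)$. So $[E_n'']/|Z(E_n)|\to u$.

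Both $E_n$ and $E_n'[1]$ lie in $\cP(\geq\phi_n)$, hence so does $E_n''$. Therefore $L^xE_n''\in\cP[\phi_n,\phi_n+\eta]$ for $0\leq x\leq M$. As $\eta$ is arbitrary, $Z(L^xu)/Z(u)$ is real for these $x$. Since $M\geq d$, it is a real polynomial in $x$.

By (a) and (b), $Z(L^xu)=\gamma_0P_u(x)+\gamma_1P_u'(x)+\cdots$ with $\gamma_0<0$ and $\im\gamma_1>0$. If $\deg P_u>0$, the ratio of the two top coefficients is not real, which is a contradiction.
\end{proof}

\begin{lem}\label{lem:twist}
For $F\in\Coh(Y)$ and $\psi<1$, we have $L^sF\in\cP(>\psi)$ for $s\gg0$.
\end{lem}

\begin{proof}
We use induction on $\dim F$. The sequence $\psi_s:=\phi^-(L^sF)$ is non-decreasing. Suppose that its limit $\psi$ is less than $1$, and choose $\psi'\in(\psi,1)$ close to $\psi$. Let $B\in|L|$ be general, and write $F_B=F\otimes\cO_B$. For $s\gg0$ we have $L^sF_B\in\cP(>\psi')$. So $\cH^0(L^{s-1}F)\to\cH^0(L^sF)$ is surjective, where $\cH^0$ refers to the heart $\cP(\psi'-1,\psi']$. The function $-\im(\mph{\psi'}Z)$ is therefore bounded on the last Harder--Narasimhan factors of the $L^sF$, and so is their mass. They have finitely many classes, so $\psi_s=\psi$ for $s\gg0$.

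Take $s\gg0$, and let $K\to L^sF\to Q$ be the triangle defining the last factor. Since $L^{s-M}F$ and $T^{-1}K[1]$ lie in $\cP(\geq\psi)$, we get $T^{-1}Q\in\cP(\psi)$. By Lemma \ref{lem:nondeg}, $Z(Q_B)=0$. On the other hand $Q_B\in\cP(\psi,\psi+1]$, because $L^sF_B$ and $K_B[1]$ lie in $\cP(>\psi)$. So $Q_B=0$, and $Q$ has finite support. Then $Q$ is a sheaf shifted by $\psi-1<0$, which contradicts $\Hom(L^sF,Q)\neq0$.
\end{proof}

\begin{prop}\label{prop:operator}
The central charges $Z_\kappa(u):=Z(u)-\kappa Z(T^{-1}u)$, $0\leq\kappa<1$, lift to a path $\sigma(\kappa)$ of $M$-standard stability conditions with $\sigma(0)=\sigma$. It is non-decreasing in $\kappa$, and
\begin{equation}\label{eq:sandwich}
\sigma\leq\sigma(\kappa)\leq\sigma^{T^{-1}}+b\quad\text{for some }b=b(\kappa)<1.
\end{equation}
\end{prop}

\begin{proof}
Let $\kappa$ range over a compact interval $[0,\kappa_0]$, and $u$ over $\Sigma$. By (c) and Lemma \ref{lem:nondeg}, the numbers $1-\kappa Z(T^{-1}u)/Z(u)$ and $Z(Tu)/Z(u)-\kappa$ form a compact subset of $\{\im z>0\}\cup\R_{>0}$. So there is $b\in[1-\delta,1)$ such that $Z_\kappa$ has type $[0,b]$ both on $\sigma$ and on $\sigma^{T^{-1}}$. Lemmas \ref{lem:segment} and \ref{lem:compare} give the lift and \eqref{eq:sandwich}.

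Condition (a) is preserved. The phases of $\cO_y$ lie in $[1,1+b]$ and its charge is negative, so (b) holds. By \eqref{eq:sandwich}, $\sigma(\kappa)^T\leq\sigma+b\leq\sigma(\kappa)+b$. The condition $\sigma(\kappa)\leq\sigma(\kappa)^L$ is closed in $\kappa$. Where it holds we have $\sigma(\kappa)^L\leq\sigma(\kappa)+b$, so it is also open by \eqref{eq:koszul}. This proves (c).

If $E$ is $\sigma(\kappa)$-semi-stable of phase $\phi$, then $T^{-1}E\in\cP[\phi-b,\phi]$. So for $\kappa'$ slightly larger (resp.\ smaller) than $\kappa$, $Z_{\kappa'}$ has type $[0,\frac14]$ (resp.\ $[-\frac14,0]$) on $\sigma(\kappa)$. The monotonicity follows from Lemma \ref{lem:compare}.
\end{proof}

For $\kappa$ close to $1$, the new phases are governed by restriction to a divisor.

\begin{lem}\label{lem:restrict}
Let $\kappa=1/(1+\e)$, and let $\cP'$ be the slicing of $\sigma(\kappa)$. Take $B\in|T|$, and write $F_B=F\otimes\cO_B$.
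\begin{enumerate}
\item If $L^{-1}F_B$ and $T^sF$ lie in $\cP(>\psi)$, where $s\geq1$ and $sN^{sM}\e<1$, then $F\in\cP'(>\psi)$.
\item If $F$ is a sheaf without $0$-dimensional subsheaves and $F_B\in\cP(\leq\psi)$ with $\psi\geq0$, then $F\in\cP'(\leq\psi)$.
\end{enumerate}
\end{lem}

\begin{proof}
For a given $\theta$, put $\cA=\cP(\theta-1,\theta]$ and $\beta=-\im(\mph{\theta}Z)$. Then $\beta\geq0$ on $\cA$, and it vanishes there exactly on $\cP(\theta)$. By \eqref{eq:sandwich}, every $Q\in\cP'(\theta)$ satisfies
\[
Q,\ T^{-1}Q\in\cA,\qquad\beta(Q_B)=-\e\beta(Q).
\]

(1) Let $K\to F\to Q$ define the last $\cP'$-factor of $F$, and suppose that its phase $\theta$ is at most $\psi$. By \eqref{eq:sandwich}, $T^{-1}K\in\cP(>\theta-1)$. Hence $L^{-1}K_B$ and $T^sK$ lie in $\cP(>\theta-1)$, and $L^{-1}Q_B$ and $T^sQ$ lie in $\cP(>\theta)$. Thus $R:=Q_B[-1]$ belongs to $\cA$, and $L^nR\in\cP(>\theta-1)$ for $n\geq-1$.

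Let $\cH^0$ be the cohomology for $\cA$. By \eqref{eq:koszul}, $\cH^0(L^nR)$ is a quotient of $\cH^0(L^{n-1}R)^{\oplus N}$ for $n\geq1$. We have exact sequences
\[
\cH^0(T^nR)\to\cH^0(T^{n-1}Q)\to\cH^0(T^nQ),
\]
and $\cH^0(T^sQ)=0$. So $\beta(Q)\leq sN^{sM}\beta(R)=sN^{sM}\e\beta(Q)$, which forces $\beta(Q)=0$. Then $Q$ and $T^{-1}Q$ lie in $\cP(\theta)$, and Lemma \ref{lem:nondeg} gives $Z(R)=0$. Hence $R=0$, and the exact sequences give $Q=0$, a contradiction.

(2) Let $Q\to F\to K$ define the first $\cP'$-factor, and suppose that its phase $\theta$ exceeds $\psi$. Both $K_B[-1]$ and $F_B$ lie in $\cP(<\theta)$, so $Q_B\in\cP(\theta-1,\theta)$. Since $\beta(Q_B)\leq0$, we get $Q_B=0$. So $Q$ is a $0$-dimensional sheaf shifted by an integer $\theta-1\geq0$. This contradicts $\Hom(Q,F)\neq0$.
\end{proof}

\subsection{The family $\sigma_\e$}
We put $\nabla:=1-T^{-1}$, acting on $\Kn(Y)$. For $0<\e\leq\frac12$ and $1\leq j<d$, we set
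\[
\e_j:=\e^{2^{j-1}},\qquad f(x):=\prod_{j=1}^{d-1}(x+\e_j),\qquad f_j(x):=\frac{f(x)}{x+\e_j}.
\]
We apply Proposition \ref{prop:operator} successively with $\kappa_j=1/(1+\e_j)$ and rescale. The result is an $M$-standard stability condition
\[
\sigma_\e=(Z_\e,\cP_\e),\qquad Z_\e=Z\circ f(\nabla).
\]
The order of the steps is irrelevant, since each order gives a continuous lift over the cube of all $(\kappa_j)$, with value $\sigma$ at the origin. So $\sigma_\e$ increases as $\e$ decreases. Let $\sigma_{\e,j}$ be obtained by omitting the $j$-th step. Its central charge is $Z\circ f_j(\nabla)$, and
\begin{equation}\label{eq:omit}
\sigma_{\e,j}\leq\sigma_\e\leq\sigma_{\e,j}^{T^{-1}}+1.
\end{equation}

Let $C$ be the intersection of $d-1$ general members of $|T|$. It is a smooth curve disjoint from $W$. For $x\in\R$, let $\varphi(x)\in(0,1)$ be the phase of $Z(L^x\cO_C)$, which is an affine function of $x$. Then $\varphi:\R\to(0,1)$ is an increasing bijection, and
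\begin{equation}\label{eq:curve}
Z(\nabla^{d-1}u)=\rk u\cdot Z(L^{\mu(u)}\cO_C)\qquad(\rk u\neq0).
\end{equation}

The sheaves $L^n\cO_C$ are $\sigma$-semi-stable. To see this, note that $\sigma$ restricts to $C$ by the Koszul resolution of $\cO_C$ and \cite[Cor.~2.2.2]{Po}. A line bundle on $C$ has phases in $[0,1]$ by (b) and Serre duality. A stable object on $C$ is a shifted sheaf, and it is torsion if its phase is an integer, by (a). So the phases of a line bundle lie in $(0,1)$. All its factors then have positive rank, and there is only one.

\begin{lem}\label{lem:sheaves}
Fix a bounded family of sheaves on $Y$, an integer $n$, and $\psi<1$. If $\e$ is small, every member $F$ lies in $\cP_\e(0,1]$ and has the following properties.
\begin{enumerate}
\item If $L^{-n-d}F$ is globally generated, then $F\in\cP_\e(>\varphi(n))$.
\item If $F$ is contained in a sum of copies of $L^n$, then $F\in\cP_\e(\leq\varphi(n))$.
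\item If $F$ is an $\cO_W$-module, then $F\in\cP_\e(>\psi)$.
\end{enumerate}
\end{lem}

\begin{proof}
We apply Lemma \ref{lem:restrict} $d-1$ times. Its hypothesis on $T^sF$ follows from Lemma \ref{lem:twist} for $\sigma$, because each step increases phases. For each fixed $i$ and small $\e$, we obtain
\[
L^i\in\cP_\e(\varphi(i-d),\varphi(i)],\qquad L^i\cO_W\in\cP_\e(>\psi).
\]
(2) follows, since the quotient sheaf lies in $\cP_\e(\leq1)$. The lower bounds follow from resolutions on $Y$ or on $W$ as in the proof of Lemma \ref{lem:standard} (2). Their twists can be chosen uniformly in a bounded family.
\end{proof}

\subsection{A criterion for being a sheaf}
We put $\omega_i:=\e_1\cdots\e_i$, and $\omega_i:=1$ for $i\leq0$. Thus $\e_{i+1}=\e\omega_i$. For a real class $u$ with $P_u(t)=\sum_{i=0}^da_it^{d-i}$, we set
\[
\|u\|_\e:=\sum_{i=0}^d\omega_{i-2}|a_i|.
\]
For $0<\psi<1$, let $\cB_\e(\psi)$ be the class of objects $F\in\cP_\e(\leq\psi)$ with $TF\in\cP_\e(\geq\psi)$.

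\begin{lem}\label{lem:numerical}
Fix $K>0$ and a compact set $I\subset(0,1)$. The following hold with constants independent of $\e$.
\begin{enumerate}
\item If $\|u\|_\e\leq K$, then $Z_\e(u)=Z(\nabla^{d-1}u)+O(\e)$.
\item If moreover $\rk u=0$ and the leading coefficient $a$ of $P_u$ satisfies $|a|\geq1/K$, then $Z_\e(u)$ is a positive multiple of $-a(1+O(\e))$.
\item If $\psi\in I$ and $F'\to F\to F''$ is a triangle in $\cB_\e(\psi)$, then $\|F'\|_\e+\|F''\|_\e\leq C\|F\|_\e$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $f(x)=\sum_{i=1}^ds_{i-1}x^{d-i}$, where $s_0=1$ and $s_i=\omega_i(1+O(\e))$. The number $Z(\nabla^{d-i}u)$ is a fixed linear combination of $a_0,\dots,a_i$, in which $a_i$ has a negative coefficient. So for $i\geq2$, the $i$-th term of $Z_\e(u)$ is $O(\omega_{i-1}/\omega_{i-2})=O(\e\omega_{i-2})$. This proves (1). If $a=a_k$, then the terms with $i<k$ vanish, the $k$-th term is a positive constant times $-as_{k-1}$, and the later ones are $O(\e\omega_{k-1})$. This proves (2).

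For (3), put $g=\im(\mph{\psi}Z)$ and
\[
\ell_0=-g\circ f(\nabla),\qquad\ell_j=-g\circ f_j(\nabla)\ \ (0<j<d),\qquad\ell_d=g\circ Tf(\nabla).
\]
An object of $\cB_\e(\psi)$ has phases in $[\psi-1,\psi]$ for $\sigma_\e$, and for $\sigma_{\e,j}$ by \eqref{eq:omit}. Its phases for $\sigma_\e^T$ lie in $[\psi,\psi+1]$. So all $\ell_j$ are non-negative on $\cB_\e(\psi)$. It is therefore enough to show that $\ell:=\sum|\ell_j|$ and $\|\cdot\|_\e$ are uniformly equivalent.

Put $w_i=g\circ\nabla^{d-i}$. The passage from $(a_i)$ to $(w_i)$ is triangular, and uniformly invertible for $\psi\in I$. So $\|\cdot\|_\e$ is equivalent to $\sum\omega_{i-2}|w_i|$, and expanding $f$ and $f_j$ gives $\ell\leq C\|\cdot\|_\e$. For the converse, let $i\geq2$. Lagrange interpolation gives
\[
x^{d-i}=\sum_{j=1}^{d-1}\frac{(-\e_j)^{d-i}}{f_j(-\e_j)}f_j(x),\qquad
\left|\frac{\e_j^{d-i}}{f_j(-\e_j)}\right|\leq C\frac{\e_j^{j+1-i}}{\omega_{j-1}}\leq\frac{C}{\omega_{i-2}},
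\]
where the last inequality holds because the $\e_j$ decrease. Hence $\omega_{i-2}|w_i|\leq C\ell$ for $i\geq2$. Then $-\ell_0=w_1+\sum_{i\geq2}s_{i-1}w_i$ bounds $|w_1|$. Finally $T=\sum_{n\geq0}\nabla^n$ gives $\ell_d=\sum_{i\geq1}s_{i-1}(w_0+\cdots+w_i)$, which bounds $|w_0|$.
\end{proof}

\begin{prop}\label{prop:criterion}
Fix $K$ and $I$ as above, and let $\e$ be sufficiently small. Assume that $\psi\in I$ and $F\in\bD(Y)$ satisfy
\[
\|F\|_\e\leq K,\qquad LF\in\cP_\e(\leq\psi),\qquad TF\in\cP_\e(\geq\psi).
\]
Then $F$ is a torsion free sheaf, and $\mu_{\max}(F)\leq\varphi^{-1}(\psi)$.
\end{prop}

\begin{proof}
For $\e'\leq\e$, let $\tau_{\e',s}$, $0\leq s\leq1$, be the path from $\sigma_{\e'}$ to $\sigma_{\e'}^L$ given by Lemma \ref{lem:segment}. We look for $s$ such that $\phi^+(F)\neq\psi$ at $\tau_{\e',s}$ for all $\e'\leq\e$.

Suppose that $\phi^+(F)=\psi$ at $\tau_{\e',s}$, and let $F'\to F\to F''$ define the first factor. All three terms lie in $\cP_{\e'}(\leq\psi)$. Also $TF'\in\cP_{\e'}(\geq\psi)$, and $TF\in\cP_{\e'}(\geq\psi)$ by monotonicity. So the triangle lies in $\cB_{\e'}(\psi)$, and $\|F'\|_{\e'}\leq C\|F\|_{\e'}\leq CK$.

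For $u=(1-s)[F']+s[LF']$, the number $Z_{\e'}(u)$ is non-zero of phase $\psi$. By Lemma \ref{lem:numerical} (2), $\rk F'\neq0$. By Lemma \ref{lem:numerical} (1) and \eqref{eq:curve},
\[
\mu(F')+s=\varphi^{-1}(\psi)+O(\e).
\]
The rank and the degree of $F'$ are bounded, so $\mu(F')$ belongs to a finite set depending only on $K$ and $I$. We choose $s$ such that the distance from $\varphi^{-1}(\psi)-s$ to this set is at least a constant depending only on its cardinality. For small $\e$, this $s$ has the required property.

At $\tau_{\e,s}$ we have $\phi^+(F)\leq\psi$. By continuity, this persists for all $\e'\leq\e$. Hence $F\in\cP_{\e'}(\leq\psi)$ for all $\e'\leq\e$. Any given sheaf $S$ lies in $\cP_{\e'}(0,1]$ for small $\e'$, by Lemma \ref{lem:sheaves}. So $\Hom(S[i],F)=0$ for $i>0$, that is, $F\in\bD^{\geq0}(Y)$. As $TF\in\cP_\e(>0)$, $F$ is a sheaf. A non-zero subsheaf $S$ of $F$ lies in $\cP_{\e'}(0,\psi]$ for all small $\e'$. Letting $\e'\to0$ in Lemma \ref{lem:numerical} (1) and (2), we find $\rk S>0$ and $\varphi(\mu(S))\leq\psi$.
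\end{proof}

\section{Stability conditions on a blow-up}\label{s:blowup}

In this section $\sigma=(Z,\cP)$ is any $M$-standard stability condition on $Y$ with $M$ large, and $\sigma_W$ is its restriction to $W$. The results will be applied to $\sigma_\e$.

\subsection{Gluing with small masses}
Let $i_W:W\to Y$, $i_D:D\to X$ and $p:D\to W$ be the natural maps, and $\mathcal N$ the normal bundle of $W$. We set
\[
\iota_0(F):=\mathbf{L}\pi^*F,\qquad\iota_n(F):=i_{D*}(p^*F)(-n)\quad(0<n<c).
\]
These functors are fully faithful, and their images form a semi-orthogonal decomposition of $\bD(X)$ by admissible subcategories \cite{Or}. Thus every $E$ has a canonical filtration with factors $\iota_0E_0,\iota_1E_1,\dots,\iota_{c-1}E_{c-1}$, beginning with the subobject $\iota_0E_0$. The right adjoint $\iota_n^!$ vanishes on the image of $\iota_{n'}$ for $n'>n$, and so does $\Phi_n$. We have $E_0=\iota_0^!E=\Phi_0(E)$. For $n>0$, we have $\Phi_n\iota_n=i_{W*}$ and a triangle
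\begin{equation}\label{eq:adjoint}
i_{W*}\iota_n^!E\to\Phi_n(E)\to\Phi_{n-1}(E).
\end{equation}
Moreover $\iota_n^!\iota_0F=\mathbf{L}i_W^*F\otimes S^{n-1}\mathcal N^\vee[-1]$. For $0<n'<n$, $\iota_n^!\iota_{n'}F$ is built from $F\otimes S^{n-n'}\mathcal N^\vee$ and $F\otimes S^{n-n'-1}\mathcal N^\vee[-1]$. By Lemma \ref{lem:standard} (3), these functors multiply masses by at most a constant, and raise $\phi^+$ by at most a constant.

\begin{defn}
A \emph{gluing datum} consists of $\tau_0=\sigma$, stability conditions $\tau_1,\dots,\tau_{c-1}$ in the connected component of $\sigma_W$, and homomorphisms $U_0,\dots,U_{c-1}:\Kn(X)\to\C$. We require that $U_n\circ\iota_n$ is the central charge of $\tau_n$, and that $U_n\circ\iota_{n'}=0$ for $n'>n$.
\end{defn}

By the gluing of $t$-structures \cite[Thm.~1.4.10]{BBD}, a datum defines a pre-slicing $\cQ$ with
\begin{align*}
\cQ(>\phi)&=\{E\mid E_n\in\cP_{\tau_n}(>\phi)\text{ for all }n\},\\
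\cQ(\leq\phi)&=\{E\mid\iota_n^!E\in\cP_{\tau_n}(\leq\phi)\text{ for all }n\}.
\end{align*}
No vanishing condition between the $\tau_n$ is imposed.

\begin{prop}\label{prop:glue}
Consider a continuous path of gluing data with pre-slicings $\cQ_s$, and let $0<\eta<1/100$. For small $\rho>0$, the central charges $Z_s=\sum_n\rho^nU_n$ lift to a path $\sigma_s$ in $\Stab(X)$ with $d(\sigma_s,\cQ_s)\leq2\eta$.
\end{prop}

\begin{proof}
We first prolong the path at its beginning. We replace $(\tau_n,U_n)$ by $(\tau_n-nt,\mph{nt}U_n)$ and let $t$ grow from $0$ to a large value. Then we move $U_n$ linearly to $E\mapsto Z_{\tau_n}(E_n)$. At the new starting point,
\[
\Hom(\iota_{n'}\cP_{\tau_{n'}}(\phi'),\iota_n\cP_{\tau_n}(\phi))=0\qquad(n<n',\ \phi\leq\phi'+1).
\]
So the Harder--Narasimhan factors of the $\iota_nE_n$ can be rearranged by decreasing phase, and $\bigoplus_n\iota_n\cP_{\tau_n}(\phi)$ is a slicing. For every $\rho$, it is a stability condition with central charge $Z_s$ and pre-slicing $\cQ_s$.

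We next estimate $Z_s$ along the whole path. Let $B\in\cQ_s(\psi-\eta,\psi]$, and let $m_n$ be the $\tau_n$-mass of $B_n$. There is a triangle $K\to\iota_n^!B\to B_n$ with $m(K)\leq C\sum_{n'<n}m_{n'}$. Take $\theta\in\{\psi,\psi+\eta\}$, and cohomology for the heart $\cP_{\tau_n}(\theta,\theta+1]$. Since $\iota_n^!B\in\cP_{\tau_n}(\leq\theta)$, the map $\cH^i(B_n)\to\cH^{i+1}(K)$ is injective for $i\leq0$. Hence
\[
\sum_{\phi(S)>\theta}m(S)\,|\sin\pi(\phi(S)-\theta)|\leq m(K),
\]
where $S$ runs over the Harder--Narasimhan factors of $B_n$. Adding the two inequalities, we see that the factors of phase greater than $\psi+\eta$ have total mass at most $2m(K)/\sin\pi\eta$. The remaining factors have phase within $\eta$ of $\psi$. Therefore
\[
|U_n(B)-\ph{\psi}m_n|\leq\pi\eta\,m_n+C\sum_{n'<n}m_{n'},
\]
where $C$ does not depend on $s$, $\psi$ or $B$. Put $\overline m=\sum\rho^nm_n$. For small $\rho$, we get $|Z_s(B)-\ph{\psi}\overline m|\leq4\eta\overline m$. Thus $Z_s$ has type $[-2\eta,2\eta]$ on $\cQ_s$, and $\|B\|\leq C_\rho|Z_s(B)|$.

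Assume that $\sigma_s$ exists and $d(\sigma_s,\cQ_s)\leq2\eta$. A $\sigma_s$-semi-stable object of phase $\phi$ is built from objects $B$ as above, whose charges have phase within $5\eta$ of $\phi$. So $\sigma_s$ has the support property with a constant independent of $s$. By the deformation theorem, the lift extends over an interval of fixed length. The inequality $d(\sigma_s,\cQ_s)\leq2\eta$ is preserved by Lemma \ref{lem:compare} (2). Finitely many steps cover the path.
\end{proof}

We use the following path of data. For $n<c-1$, we keep $U_n=Z\circ\Phi_n$ fixed, and also $\tau_n=\sigma_W$ if $n>0$. The last component moves
\begin{equation}\label{eq:path}
\text{from }(\sigma_W,\ Z\circ\Phi_{c-1})\quad\text{to }(\sigma_W^{\det\mathcal N}-(c-1),\ Z\circ\Phi_{-1}).
\end{equation}
The end point is a datum, because $\Phi_{-1}\iota_{c-1}F=i_{W*}(F\otimes\det\mathcal N)[1-c]$. To connect the two ends, take $k$ with $\sigma_W\leq\sigma_W^{L^k\det\mathcal N}\leq\sigma_W^{L^{2k}}$ by Lemma \ref{lem:standard} (2). By Lemma \ref{lem:segment} (2), we can go from $\sigma_W$ up to $\sigma_W^{L^k\det\mathcal N}$, and then down to $\sigma_W^{\det\mathcal N}$. Finally we lower all phases by $c-1$. Along this path,
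\begin{equation}\label{eq:range}
\sigma_W^{L^{-k}}-(c-1)\leq\tau_{c-1}\leq\sigma_W^{L^{2k}},
\end{equation}
where $k$ is independent of $M$ and $\sigma$. The condition on $U_{c-1}$ is affine linear, so $U_{c-1}$ can be chosen continuously. From now on, $\cQ_s$ and $\sigma_s$ $(0\leq s\leq1)$ refer to this path.

\subsection{Stability conditions associated to $\fC_l$}
Fix $l$ and local projective objects $G_1,\dots,G_q$ of $\fC_l$, which include the line bundles $\cO_X(-n)$, $l\leq n<l+c$. Put $\Psi:=\bigoplus_i\Phi_{G_i}$. Let $\Delta$ be the convex set of $x\in\R_{\geq0}^q$ such that $\bigoplus_{x_i>0}G_i$ is a generator. For $x\in\Delta$, we set
\[
Z_x:=\sum_ix_i\,Z\circ\Phi_{G_i}.
\]

\begin{defn}
A pre-slicing $\mathcal R$ on $X$ is \emph{$k$-adapted to $\sigma$} if, for all $E$ and $\phi$,
\begin{align*}
L^{-k}\Psi(E)\in\cP(>\phi)&\ \Rightarrow\ E\in\mathcal R(>\phi)\ \Rightarrow\ L^k\Psi(E)\in\cP(>\phi),\\
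L^{k}\Psi(E)\in\cP(\leq\phi)&\ \Rightarrow\ E\in\mathcal R(\leq\phi)\ \Rightarrow\ L^{-k}\Psi(E)\in\cP(\leq\phi).
\end{align*}
\end{defn}

We set $\mathcal R_l:=\cQ_0^{\cO_X(l)}$, and write $\mathcal R_l\langle k\rangle$ for $\mathcal R_l^{L^k}$. The functors $\iota_n$ commute with $L$, so $\mathcal R_l\leq\mathcal R_l\langle1\rangle$ and $\mathcal R_l\langle M\rangle\leq\mathcal R_l+1-\delta$.

\begin{lem}\label{lem:adapted}
There is $k$, independent of $M\gg0$ and $\sigma$, such that $\mathcal R_l$ is $k$-adapted to $\sigma$ and $\mathcal R_l\langle-k\rangle\leq\cQ_1^{\cO_X(l+1)}\leq\mathcal R_l\langle k\rangle$.
\end{lem}

\begin{proof}
``Up to twist'' will mean after tensoring with a power of $L$ which is independent of $M$, $\sigma$, $\phi$ and the object. For the first claim, we may assume $l=0$. For a local projective object $G$, we have
\[
\Phi_G\iota_0F=F\otimes\mathbf{R}\pi_*G^\vee,\qquad
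\Phi_G\iota_nF=i_{W*}\bigl(F\otimes\mathbf{R}p_*(G^\vee(-n)|_D)\bigr),
\]
and both direct images on the right are sheaves. By Lemma \ref{lem:standard} (2), $E\in\cQ_0(>\phi)$ implies $\Psi(E)\in\cP(>\phi)$ up to twist. Conversely, $i_{W*}E_n$ is the cone of a map to $\Phi_n(E)$ from an object built from the $\Phi_n\iota_{n'}E_{n'}$, $n'<n$. By induction on $n$, if $\Phi_n(E)\in\cP(>\phi)$ for $0\leq n<c$, then $E\in\cQ_0(>\phi)$ up to twist. This proves the first line of the definition.

If $\Psi(E)\in\cP(\leq\phi)$, then $E\in\cQ_0(\leq\phi)$ by \eqref{eq:adjoint}. The left adjoint of $\Phi_{G_i}$ is $F\mapsto\mathbf{L}\pi^*F\otimes G_i$. We have $\Psi(\mathbf{L}\pi^*F\otimes G_i)=F\otimes\Psi(G_i)$, and $\Psi(G_i)$ is a sheaf. So the left adjoint sends $\cP(>\phi)$ to $\cQ_0(>\phi)$ up to twist. The last implication follows by adjunction.

For the second claim, note that $\Phi_{-1}(E)$ is the extension of $i_{W*}(E_{c-1}\otimes\det\mathcal N)[1-c]$ by $E_0$. The same induction shows that, up to twist, $E\in\cQ_1(>\phi)$ is equivalent to $\Phi_n(E)\in\cP(>\phi)$ for $-1\leq n\leq c-2$. By the first part, this is equivalent to $E\in\mathcal R_{-1}(>\phi)$ up to twist.
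\end{proof}

\begin{prop}\label{prop:family}
Let $k$ be as in Lemma \ref{lem:adapted}, $M\geq6k$ and $2\eta\leq\delta$. For each $x\in\Delta$ there is a unique $\tau_x\in\Stab(X)$ with central charge $Z_x$ and
\begin{equation}\label{eq:close}
\mathcal R_l\langle-3k\rangle\leq\tau_x\leq\mathcal R_l\langle3k\rangle.
\end{equation}
It is $4k$-adapted to $\sigma$, and continuous in $x$. Both $\sigma_0^{\cO_X(l)}$ and $\sigma_1^{\cO_X(l+1)}$ are of the form $\tau_x$.
\end{prop}

\begin{proof}
Let $k\leq k'\leq3k$. If $B\in\mathcal R_l\langle-k'\rangle(\psi',\psi]$, then $\Psi(B)\in\cP(\psi',\psi+1-\delta]$ by Lemma \ref{lem:adapted} and (c). There is a symmetric statement for $\mathcal R_l\langle k'\rangle$. Hence
\begin{equation}\label{eq:types}
Z_x\text{ has type }[0,1-\delta]\text{ on }\mathcal R_l\langle-k'\rangle,\text{ and type }[\delta-1,0]\text{ on }\mathcal R_l\langle k'\rangle.
\end{equation}
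Let $\tau$ be $\sigma_0^{\cO_X(l)}$ or $\sigma_1^{\cO_X(l+1)}$. By \eqref{eq:path}, its central charge is $Z_y$ for some $y\in\Delta$. We have $\mathcal R_l\langle-k\rangle-2\eta\leq\tau\leq\mathcal R_l\langle k\rangle+2\eta$. Lemma \ref{lem:compare} (1) and \eqref{eq:types} improve this to $\mathcal R_l\langle-k\rangle\leq\tau\leq\mathcal R_l\langle k\rangle$.

Now let $x\in\Delta$, and put $Z'(E):=Z_x(L^{2k}E)$. If $E$ is $\tau$-semi-stable of phase $\phi$, then $L^{2k}\Psi(E)\in\cP[\phi,\phi+1-\delta]$. So $Z'$ has type $[0,1-\delta]$ on $\tau$, and $m(\Phi_G(E))\leq C|Z'(E)|$ for $G=\bigoplus_{x_i>0}G_i$. The objects $L^nG$ generate $\bD(X)$. By Lemma \ref{lem:standard} (3), it follows that $|\chi(V,E)|\leq C_Vm(\Phi_G(E))$ for each $V\in\bD(X)$. Thus $|Z'/Z_y|$ has a positive lower bound on semi-stable objects.

By Lemma \ref{lem:segment} (1), the segment from $Z_y$ to $Z'$ lifts to a path from $\tau$ to some $\tau'$. By \eqref{eq:types}, its charges have type $[0,1-\delta]$ on $\mathcal R_l\langle-k\rangle$ and type $[\delta-1,0]$ on $\mathcal R_l\langle3k\rangle$. Lemma \ref{lem:compare} (2) gives $\mathcal R_l\langle-k\rangle\leq\tau'\leq\mathcal R_l\langle3k\rangle$. So $\tau_x:=(\tau')^{L^{-2k}}$ satisfies \eqref{eq:close}.

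Two solutions of \eqref{eq:close} have distance less than $1$, which gives the uniqueness. If we deform $\tau_x$ to a nearby $Z_{x'}$, then \eqref{eq:close} is preserved by \eqref{eq:types} and Lemma \ref{lem:compare} (2). This gives the continuity.
\end{proof}

\section{Wall crossing for perverse coherent sheaves}\label{s:wall}

\subsection{The moduli spaces for adapted stability conditions}
We keep $l$, $G_i$, $\Psi$ and $\Delta$ as above, and define $Z_x$ by means of $Z_\e$. The next proposition and its proof also apply to $X=Y$, with $\Coh(Y)$ in place of $\fC_l$ and $\Psi=\mathrm{id}$. That case, for which compare \cite{Xu}, is needed for the arcs $J_l$.

\begin{prop}\label{prop:moduli}
Fix $v$ of positive rank and an integer $k\geq0$. Let $M$ be sufficiently large, $\sigma$ an $M$-standard stability condition, and $\e$ sufficiently small. Then the following hold for every $\tau\in\Stab(X)$ which is $k$-adapted to $\sigma_\e$ and has central charge $Z_x$, $x\in\Delta$.
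\begin{enumerate}
\item $\cM_H^l(v)^{\ms}\subset\cM_\tau(v)^s\subset\cM_\tau(v)\subset\cM_H^l(v)^{\mss}$.
\item If $Z_x=Z_\e\circ\Phi_G$ with $G$ one of the $G_i$, then $\cM_\tau(v)=\cM_H^G(v)$ and $\cM_\tau(v)^s=\cM_H^G(v)^s$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $\sum x_i=1$. Choose $k_1>\max_i|\mu(\Phi_{G_i}(v))|$ such that, for all $E\in\cM_H^l(v)^{\mss}$, $L^{k_1-d}\Psi(E)$ is globally generated and $\Psi(E)$ embeds in a sum of copies of $L^{k_1}$. We take $M>2k+2k_1$, and put
\[
I:=[\varphi(-k-k_1),\varphi(k+k_1)],\qquad\Psi':=L^{-k-1}\Psi.
\]
By Lemma \ref{lem:numerical} (1), the phase of $Z_x(v)$ lies in $I$.

\emph{Step 1: comparison of phases.} Let $E'$ have positive rank, and assume that all $\|\Phi_{G_i}(E')\|_\e$ are bounded by a constant independent of $\e$. We apply Lemma \ref{lem:numerical} (2) to
\[
u=\sum_ix_i\Phi_{G_i}\bigl(\rk v\cdot[E']-\rk E'\cdot v\bigr).
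\]
If $\mu(E')\neq\mu(v)$, the leading coefficient of $P_u$ is bounded away from $0$, uniformly in $x$. So $\im(Z_x(E')/Z_x(v))$ has the sign of $\mu(E')-\mu(v)$. In case (2), the class $u$ is integral. Then $\im(Z_x(E')/Z_x(v))$ always has the sign of
\[
\chi(G,L^tE')/\rk E'-\chi(G,L^tv)/\rk v\qquad(t\gg0),
\]
and it vanishes when this polynomial does.

\emph{Step 2: from $\tau$ to $\fC_l$.} Let $E\in\cM_\tau(v)$ have phase $\psi$. Since $\tau$ is adapted, $\Psi'(E)$ satisfies the assumptions of Proposition \ref{prop:criterion}. So $E$ is a torsion free object of $\fC_l$, and $\Psi(E)$ lies in a bounded family independent of $\e$.

Let $E'\subset E$ be a non-zero proper subobject with $E/E'$ torsion free and $\mu(E')\geq\mu(E)$. By Grothendieck's lemma \cite[Lem.~1.7.9]{HL}, $\Psi(E')$ and $\Psi(E/E')$ also lie in a bounded family. By Lemma \ref{lem:sheaves}, $E'$ and $E/E'$ belong to $\cP_\tau(0,1]$. So $\im(Z_x(E')/Z_x(v))\leq0$, with strict inequality if $E$ is $\tau$-stable. By Step 1, $E$ is $\mu$-semi-stable. In case (2), it is $G$-twisted semi-stable, and it is $G$-twisted stable if it is $\tau$-stable.

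\emph{Step 3: from $\fC_l$ to $\tau$.} Let $E\in\cM_H^l(v)^{\mss}$. By Lemma \ref{lem:sheaves},
\begin{equation}\label{eq:window}
L^n\Psi(E)\in\cP_\e(\varphi(n-k_1),\varphi(n+k_1)]\qquad(|n|\leq M).
\end{equation}
So all $\tau$-phases of $E$ lie in $I$. Suppose that $E$ is not $\tau$-stable, and put $\psi=\phi^+_\tau(E)$. There is a triangle $E'\to E\to E''$ of non-zero objects with $E'\in\cP_\tau(\psi)$ and $E''\in\cP_\tau(\leq\psi)$. We have $\im(Z_x(E')/Z_x(v))\geq0$, with strict inequality if $E$ is not $\tau$-semi-stable.

Since $\tau$ is adapted, $L\Psi'$ sends the three terms to $\cP_\e(\leq\psi)$, and $T\Psi'(E')\in\cP_\e(\geq\psi)$. By \eqref{eq:window} and the choice of $M$, $T\Psi'(E)$ lies in $\cP_\e(\geq\psi)$. Hence so does $T\Psi'(E'')$. Each direct summand of $\Psi'$ therefore gives a triangle in $\cB_\e(\psi)$. By Lemma \ref{lem:numerical} (3), the norms $\|\Phi_{G_i}(E')\|_\e$ and $\|\Phi_{G_i}(E'')\|_\e$ are bounded independently of $\e$.

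Now Proposition \ref{prop:criterion} shows that $0\to E'\to E\to E''\to0$ is an exact sequence of torsion free objects of $\fC_l$. By Step 1, $E$ is not $\mu$-stable. In case (2), it is not $G$-twisted stable, and it is not $G$-twisted semi-stable unless it is $\tau$-semi-stable.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For each $l\in[l_0,l_1]$, let the $G_i$ be $G^l$ and the line bundles $\cO_X(-n)$, $l\leq n<l+c$. We make our choices in the following order: $k$ as in Lemma \ref{lem:adapted} and \eqref{eq:range}; a large $M$; an $M$-standard $\sigma$; a small $\e$; a small $\eta$; a small $\rho$. Each choice is subject to finitely many conditions. We apply section \ref{s:blowup} to $\sigma_\e$.

Let $J_l$ be the arc $\sigma_s^{\cO_X(l)}$, traversed from $s=1$ to $s=0$. By Proposition \ref{prop:family}, it starts in the family $\{\tau_x\}$ for $\fC_{l-1}$ and ends in the family for $\fC_l$. Since $\Delta$ is convex, we can join the end of $J_l$ to the start of $J_{l+1}$ by an arc $I_l$ in $\{\tau_x\}$ which passes through the point with central charge $Z_\e\circ\Phi_{G^l}$. Assertions (1) and (2) follow from Proposition \ref{prop:moduli}, applied with $4k$.

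For (3), we twist by $\cO_X(l)$ and assume $l=0$. Let $\psi_0\in(0,1)$ be the phase of $Z_\e(\Phi_0(v))$. Let $E\in\cM_{\sigma_s}(v)$ have phase $\phi$, and let $S_1,S_2,\dots$ be its Jordan--H\"older factors. Since $d(\sigma_s,\cQ_s)\leq2\eta$, all $\Phi_0(S_i)$ lie in $\cP_\e[\phi-2\eta,\phi+2\eta]$. Hence $|\phi-\psi_0|\leq2\eta$, and their total mass is at most $2|Z_\e(\Phi_0(v))|$. By the support property, the classes of their Harder--Narasimhan factors lie in a finite set independent of $\eta$. For small $\eta$, we conclude that
\begin{equation}\label{eq:factors}
\Phi_0(S_i)\in\cP_\e(\psi_0)\quad\text{for all }i.
\end{equation}
So $\Phi_0(E)$ is $\sigma_\e$-semi-stable. By Proposition \ref{prop:moduli} for $Y$, it is a Gieseker semi-stable sheaf.

Finally, let $E\in\cM_H^{-1}(v)^{\ms}\cap\cM_H^0(v)^{\ms}$. It is stable at the ends of $J_0$ by (2). If it is not stable on the whole arc, then it is properly semi-stable at some $\sigma_s$, say of phase $\phi$. The sheaf $\Phi_0(E)$ is $\mu$-stable, and hence $\sigma_\e$-stable. By \eqref{eq:factors}, $\Phi_0$ kills all Jordan--H\"older factors of $E$ except one. So there is an object $S$, semi-stable of phase $\phi$ and with $\Phi_0(S)=0$, which has a non-zero map to or from $E$. We exclude both cases.

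We have $S\in\cQ_s(>0)$. By \eqref{eq:range} and Lemma \ref{lem:standard} (1), all components of $S$ lie in $\bD^{\leq0}(W)$. So $S$ has no positive cohomology with respect to $\fC_0$. It is supported on $D$, while $E$ is torsion free in $\fC_0$. Hence $\Hom(S,E)=0$.

For the other direction, we apply the induction in the proof of Lemma \ref{lem:adapted} to the standard $t$-structures. Since $E\in\fC_{-1}$, we get $E_n\in\bD^{\leq0}(W)$ for $0<n<c-1$, and $E_{c-1}\in\bD^{\leq1-c}(W)$. The cohomology sheaves of these complexes form a bounded family. Fix $\psi$ with $\varphi(\mu(v))<\psi<1$. By Lemma \ref{lem:sheaves} (3) and \eqref{eq:range}, $\iota_nE_n\in\cQ_s(>\psi)$ for $n>0$, provided $\e$ is small. On the other hand $\phi+2\eta\leq\psi_0+4\eta<\psi$, so $S\in\cQ_s(\leq\psi)$. Thus $\Hom(\iota_nE_n,S)=0$ for $n>0$. The same holds for $n=0$, because $\Phi_0(S)=0$. Hence $\Hom(E,S)=0$, and the proof is complete. \qed

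\end{document}
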